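\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\AD}{A_{\rm D}}
\newcommand{\AS}{A_{\rm S}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bX}{\mathbf X}

\begin{document}

\title[Sharp submatrix risks from one fractional moment]{Sharp minimax risks in sparse submatrix detection from one fractional moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

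\begin{abstract}
Goswami and Mukherjee recently found the sharp asymptotics of the minimax risk for detecting an elevated-mean submatrix or subtensor in Gaussian noise, above, below and on the detection boundary. Their lower bounds rest on five separate second-moment computations, four of them truncated. In this paper, we give a short, self-contained proof of the whole phase diagram for every tensor order $d\ge2$. We plant the signal, condition on the planted entries, and apply Jensen's inequality to a small power of the likelihood ratio. The resulting estimate is used in every regime and removes the need for truncated second moments. The proof also gives the exact constants below the boundary and, for a planted block of fixed size, the limiting risk throughout the critical window.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For many high-dimensional testing problems, one knows the signal strength at which the minimax risk passes from $1$ to $0$. For an elevated-mean submatrix of a Gaussian matrix, this detection boundary is due to \citet{BI}, and for subtensors to \citet{LZ}. A finer question is how quickly the risk approaches its limit. \citet{GM} answered it. They identified the exponent of the risk above the boundary, the order of its distance from $1$ below the boundary, and the limit $1/2$ on the boundary when the planted block has fixed size.

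The upper bounds come from the sum and scan tests and are elementary. The work lies in the lower bounds, and the purpose of this paper is to prove them more simply. Apart from standard facts about the normal distribution, we need only the inequalities of Jensen and Cauchy--Schwarz and the inequality between arithmetic and geometric means.

\subsection{Model, notation and statement of the testing problem}

Fix $d\ge2$; matrices correspond to $d=2$. For $1\le n\le N$, let $\cS$ be the family of blocks $S=I_1\times\dots\times I_d$ with $I_i\subset[N]=\{1,\dots,N\}$ and $|I_i|=n$. Under $\P_{\btheta}$, the array $\bX=(X_v)_{v\in[N]^d}$ has independent entries $X_v\sim N(\theta_v,1)$. For $A>0$, let $\Theta(A)$ consist of those $\btheta$ that are at least $A$ on some $S\in\cS$ and vanish outside $S$. The minimax risk is
\[
\cR=\cR(A)=\inf_{\psi}\Big\{\P_0(\psi=1)+\sup_{\btheta\in\Theta(A)}\P_{\btheta}(\psi=0)\Big\},
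\]
where $\psi$ runs over the $\{0,1\}$-valued measurable functions of $\bX$. Outside the critical regime, the asymptotic setting is
\begin{equation}\label{eq:regime}
N=\lfloor n^{1+\alpha}\rfloor,\qquad \alpha>0\text{ fixed},\qquad n\to\infty .
\end{equation}
For fixed $\delta>-1$, the dense and sparse signal profiles are
\[
\AD=n^{-\frac d2(1-\alpha-\delta)},\qquad
\AS=\sqrt{\frac{2d(1+\delta)\alpha\log n}{n^{d-1}}}.
\]
The detection boundary is $A^\ast=\min\{\AD,\AS\}$ at $\delta=0$. For large $n$, we have $A^\ast=\AD$ if $\alpha+\delta\le1/d$, and $A^\ast=\AS$ otherwise.

\subsection{Summary of main results}

Put $p=n/N$ and
\[
\mu=An^{d/2},\qquad s=\mu p^{d/2},\qquad H=dn\log(1/p).
\]
Thus $\mu$ is the signal-to-noise ratio of the sum over the planted block, and $s$ is that of the sum over the whole array. The quantity $H$ measures the number of blocks, since $(N/n)^n\le\binom Nn\le(eN/n)^n$ gives
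\begin{equation}\label{eq:count}
H\le\log|\cS|\le H+dn.
\end{equation}
Under \eqref{eq:regime} we have $p\sim n^{-\alpha}$ and $\log|\cS|\sim H\sim d\alpha n\log n$, so that
\begin{equation}\label{eq:dictionary}
\begin{aligned}
A=\AD:&\qquad \mu^2=n^{d(\alpha+\delta)}, & s^2&\sim n^{d\delta};\\
A=\AS:&\qquad \mu^2\sim2(1+\delta)H, & s^2&\sim 2d(1+\delta)\alpha\,n^{1-d\alpha}\log n .
\end{aligned}
\end{equation}
In these variables, the off-boundary phases of \citet{GM} reduce to two cases.

\smallskip
\noindent\emph{The sum case, $\limsup\mu^2/(2H)<1$.} The minimax risk behaves like the risk $2\Phi(-s/2)$ of the sum test. That is, $\log\cR\sim-s^2/8$ if $s\to\infty$, and $1-\cR\sim s/\sqrt{2\pi}$ if $s\to0$ polynomially. This covers the dense phase above the boundary and both phases below it.

\smallskip
\noindent\emph{The scan case, $\liminf\mu^2/(2H)>1$.} Here $\log\cR\sim-(\mu^2-2H)^2/(8\mu^2)$, which is the exponent of the scan test. This covers the remaining phases above the boundary.

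\subsection{Discussion of proof method}\label{subsec:method}

As usual, we bound $\cR$ from below through the likelihood ratio $L$ of the uniform mixture over $\cS$. The second moment of $L$ is typically too large to be useful. \citet{GM} therefore choose a truncation suited to each regime. To evaluate the resulting moments, they use two-sided Stirling estimates, bivariate Gaussian tails, the location of the maximizer of a two-variable free energy, and a three-part variance decomposition with a Lagrange multiplier argument. They write out the case $d=2$.

We work instead under a law in which a fixed block $S_0$ is planted. Suppose that another block shares a fraction $\rho$ of the entries of $S_0$. The shared entries add $\mu^2\rho/2$ on average to its log-likelihood ratio. A second moment charges $\mu^2\rho$ for them, and this factor of $2$ is what makes truncation necessary. A moment of small order $\gamma$ under the planted law replaces the factor $2$ by $1+\gamma$. To use such a moment, we must group the blocks according to how they meet $S_0$ and bound each group separately. There are only $2^{dn}$ groups, which is negligible on the scale $H\asymp n\log n$.

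The bound for one group is Lemma~\ref{lem:key}, and we apply it in three ways.
\begin{itemize}[leftmargin=2em]
\item In the sum case, we factor out the likelihood ratio of the total sum and show that the remaining factor carries negligible information. The lemma disposes of all but the small overlaps.
\item In the scan case, we plant a weaker signal, equal to the scan threshold, and sum the lemma over all groups.
\item In the critical regime, the lemma removes all partial overlaps. A change-of-measure identity then gives the limit.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:main} states the theorems, and Section~\ref{sec:discussion} discusses related work. Section~\ref{sec:prelim} contains the lemma and two lower bounds derived from it. The theorems are deduced in Sections~\ref{sec:above}--\ref{sec:critical}.

\subsection{Notation}

We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $a\sim b$ if $a/b\to1$. Implicit constants may depend on all the fixed parameters. The standard normal distribution function is $\Phi$. We use the standard facts that $\Phi(-y)\le e^{-y^2/2}/(2\vee y)$ for $y\ge0$, and that $\log\Phi(-y)\sim-y^2/2$ as $y\to\infty$.

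\section{Main Results}\label{sec:main}

Throughout, $d\ge2$ is fixed.

\subsection{Above-boundary regime $(\delta>0)$}

\begin{theorem}\label{thm:above}
Assume \eqref{eq:regime} and let $\delta>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha+\delta\le1/d$, then $\log\cR(\AD)\sim-\frac18n^{d\delta}$.
\item For every $\alpha>0$, we have $\log\cR(\AS)\sim-\frac{\delta^2}{4(1+\delta)}\log|\cS|$.
\item If $\alpha+\delta>1/d$, then $\log\cR(\AD)\sim-\frac18n^{d(\alpha+\delta)}$.
\end{enumerate}
\end{theorem}

This contains Theorems~2.1 and~2.2 and part~1 of Theorem~2.7 in \citet{GM}. They state (c) for $\alpha\le1/d$, where $\AD$ coincides with their profile $A^\ast_{d,\bullet}$.

\subsection{Below-boundary regime $(\delta<0)$}

\begin{theorem}\label{thm:below}
Assume \eqref{eq:regime} and let $-1<\delta<0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha+\delta\le1/d$, then $1-\cR(\AD)\sim(2\pi)^{-1/2}\,n^{d\delta/2}$.
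\item If $\alpha>1/d$, then $1-\cR(\AS)\sim\sqrt{d/\pi}\,\sqrt{(1+\delta)\alpha}\;n^{(1-d\alpha)/2}\sqrt{\log n}$.
\end{enumerate}
\end{theorem}

Theorems~2.3 and~2.4 and part~2 of Theorem~2.7 in \citet{GM} give these rates up to constant factors. The factor $\sqrt{d/\pi}$ shows that the upper constant in the tensor version of (b) has to depend on $d$. This agrees with their Section~1.3, although their Theorem~2.7 calls the constant absolute.

\subsection{Critical regime $(\delta=0)$}

\begin{theorem}\label{thm:critical}
Fix $n\ge1$ and $z\in\R$, and let $A_{\rm c}=\sqrt{2d\log N/n^{d-1}}$. Then
\[
\lim_{N\to\infty}\cR\big(A_{\rm c}+zn^{-d/2}\big)=\Phi(-z).
\]
\end{theorem}

The case $z=0$, with limit $1/2$, is Theorem~2.6 and part~3 of Theorem~2.7 in \citet{GM}.

\section{Discussions and Future Directions}\label{sec:discussion}

\subsection{Connections to existing literature}

\subsubsection{Second-moment methods}
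The phase diagram and the calibration of the scan test are due to \citet{GM}, and we know of no other proof of their theorems. Truncated or conditional second moments also underlie the lower bounds of \citet{BI}, \citet{PWB} and \citet{NWZ}. In particular, \citet{BI} truncate the sums over sub-blocks of the planted block, and so already exploit the fact that there are few such sub-blocks. We retain one step from this tradition. For small overlaps, we bound an exponential moment by integrating one axis at a time, as in Section~6.1 of \citet{GM}.

\subsubsection{Size-biasing}
The law of $L$ under the alternative is the size-biased version of its law under the null. In the language of branching processes, the planted block is a \emph{spine} \citep{LPP}. \citet{Bir} used size-biasing to improve on the second-moment criterion for directed polymers. \citet{HH} bound $L^p$ norms of additive martingales by conditioning on the spine and then using the concavity and subadditivity of $u\mapsto u^\gamma$. Lemma~\ref{lem:key} adapts their device. What we add is the observation that, with blocks grouped by their trace on the planted one, it yields sharp testing risks in every regime.

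The change of measure in Proposition~\ref{prop:scan} is the usual one for large deviation lower bounds. Inequality \eqref{eq:lecam} follows the standard proofs of the Le~Cam and Bretagnolle--Huber inequalities; see \citet[Section~2.4]{Tsy}.

\subsubsection{The random energy model}
The constant $1/2$ also appears in the random energy model at its critical temperature \citep{BKL}. \citet{NPW} use this connection, with truncated second moments, to obtain a Gaussian critical window for planted stars. Our argument in Section~\ref{sec:critical} is closer to Stein's method with size-bias couplings \citep{GR}.

\subsection{Other models and further directions}

The off-boundary proofs extend to rectangular blocks; see Remark~\ref{rm:rect}. They do not give the limiting risk in the window around $\mu^2=2H$ when $n$ grows polynomially in $N$. That part of the critical-window problem posed by \citet{GM} is not settled here.

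\section{Preliminaries and lower bound inequalities}\label{sec:prelim}

\subsection{The two tests}

For $T\subset[N]^d$, let $X_T=\sum_{v\in T}X_v$. The statistic $Y=N^{-d/2}X_{[N]^d}$ is normal with variance $1$. Its mean is $0$ under the null and at least $s$ under every alternative. Hence the sum test, which rejects when $Y>s/2$, gives
\begin{equation}\label{eq:sumtest}
\cR\le2\Phi(-s/2).
\end{equation}
The scan test rejects when $n^{-d/2}X_S>t$ for some $S\in\cS$. Bound its type~I error by a union bound and \eqref{eq:count}, and its type~II error by looking at the planted block alone. This gives
\begin{equation}\label{eq:scantest}
\cR\le e^{H+dn}\,\Phi(-t)+\Phi(t-\mu),\qquad t\in\R.
\end{equation}

\subsection{The planted law and the fractional moment}

Define
\[
\Lambda_T=\exp\big(AX_T-A^2|T|/2\big),\qquad L=\frac1{|\cS|}\sum_{S\in\cS}\Lambda_S .
\]
Averaging over the alternatives $A\mathbf 1_S$, we see that the risk of a test $\psi$ is at least $\E_0[\psi+(1-\psi)L]$. Therefore
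\begin{equation}\label{eq:bayes}
\cR\ge\E_0(1\wedge L).
\end{equation}
Let $S_0=[n]^d$. For $t\in\R$, let $\P_t$ be the law of $\bX$ with mean $tn^{-d/2}\mathbf 1_{S_0}$. Thus $\P_0$ is the null law and $d\P_\mu=\Lambda_{S_0}\,d\P_0$. Suppose that $F=F(\bX)\ge0$ is unchanged when the indices along any one axis are permuted. Then $\E_0[\Lambda_SF]$ does not depend on $S\in\cS$, and so
\begin{equation}\label{eq:plant}
\E_0[LF]=\E_\mu F .
\end{equation}
This applies to every nonnegative function of $L$ and $Y$.

The \emph{trace} of a block $S=I_1\times\dots\times I_d$ is $J=(J_1,\dots,J_d)$, where $J_i=I_i\cap[n]$. We regard $J$ as a subset of a set with $dn$ elements, and write $|J|=\sum_i|J_i|$. For each of the $2^{dn}$ choices of $J$, put
\[
L_J=\frac1{|\cS|}\sum_{S\text{ with trace }J}\Lambda_S,\qquad
x_J=\frac{|J|}{dn},\qquad \rho_J=\prod_{i=1}^d\frac{|J_i|}n .
\]
Then $L=\sum_JL_J$. By the inequality between arithmetic and geometric means,
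\begin{equation}\label{eq:amgm}
\rho_J\le x_J^d\le x_J^2\le x_J\le1.
\end{equation}
We need one counting fact. If $I$ is a uniformly random $n$-subset of $[N]$ and $B\subset[n]$, then
\begin{equation}\label{eq:contain}
\P(B\subset I)=\prod_{j=0}^{|B|-1}\frac{n-j}{N-j}\le p^{|B|}.
\end{equation}

\begin{lemma}[Fractional moment under the planted law]\label{lem:key}
For all $t\in\R$, $\gamma\in(0,1]$ and $J$,
\[
\E_tL_J^\gamma\le\exp\Big(\gamma\Big[\Big(\mu t-\frac{1-\gamma}2\,\mu^2\Big)\rho_J-Hx_J\Big]\Big).
\]
\end{lemma}

\begin{proof}
Let $T=J_1\times\dots\times J_d$. If $S$ has trace $J$, then $\Lambda_S=\Lambda_T\Lambda_{S\setminus S_0}$. Under $\P_t$, the second factor has mean $1$ and is independent of the entries in $S_0$. By \eqref{eq:contain}, the proportion of blocks with trace $J$ is at most $p^{|J|}=e^{-Hx_J}$. Hence
\[
\E_t\big[L_J\,\big|\,(X_v)_{v\in S_0}\big]\le e^{-Hx_J}\Lambda_T ,
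\]
and the conditional Jensen inequality gives $\E_tL_J^\gamma\le e^{-\gamma Hx_J}\E_t\Lambda_T^\gamma$. Finally, $\log\Lambda_T$ is normal with mean $(\mu t-\mu^2/2)\rho_J$ and variance $\mu^2\rho_J$.
\end{proof}

We will combine the lemma with the subadditivity $(u+u')^\gamma\le u^\gamma+u'^\gamma$, valid for $u,u'\ge0$.

\subsection{A lower bound matching the sum test}

\begin{proposition}\label{prop:sum}
Assume \eqref{eq:regime}. Suppose that $\limsup\mu^2/(2H)<1$ and that $\mu\ge n^{-C}$ for some fixed $C$. Then there is a sequence $D\ge0$ with $D=o(s^2)$ such that
\[
\cR\ge2\Phi(-s/2)\,\max\big\{\tfrac12e^{-D},\,1-\sqrt D\big\}.
\]
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1)$ such that $(1+\gamma)\mu^2/2\le(1-\gamma)H$ for all large $n$.

\smallskip
\noindent\emph{Factoring out the sum.}
Let $U=e^{sY-s^2/2}$ and $V=L/U$. We have $sY=An^d\bar X$, where $\bar X$ is the average of all the entries. Each $\Lambda_S/U$ is therefore a function of the residuals $(X_v-\bar X)_v$. Consequently, the family $(\Lambda_S/U)_{S\in\cS}$ is independent of $U$, under both $\P_0$ and $\P_\mu$. Since $\E_0L=\E_0U=1$, it follows that $\E_0V=1$.

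Put $r=\E_0(1\wedge V)$ and $D=\gamma^{-1}\log\E_\mu V^\gamma$. Since $1\wedge(UV)\ge(1\wedge U)(1\wedge V)$, \eqref{eq:bayes} gives
\[
\cR\ge r\,\E_0(1\wedge U)=2\Phi(-s/2)\,r .
\]
By independence and \eqref{eq:plant}, we have $\E_0\sqrt V=\E_0[LV^{-1/2}]=\E_\mu V^{-1/2}$. The inequalities of Cauchy--Schwarz and Jensen now yield
\begin{equation}\label{eq:lecam}
r(2-r)=\E_0(1\wedge V)\,\E_0(1\vee V)\ge\big(\E_0\sqrt V\big)^2\ge\big(\E_\mu V^\gamma\big)^{-1/\gamma}=e^{-D}.
\end{equation}
Thus $r\ge\frac12e^{-D}$ and $(1-r)^2\le1-e^{-D}\le D$. It remains to show that $D=o(s^2)$.

Let $m=n/\log^2n$ and $L'=\sum_{|J|\le m}L_J$. Under $\P_\mu$, the statistic $Y$ has mean $s$, so $\E_\mu U=e^{s^2}$ and $\E_\mu U^\gamma\ge1$. By independence, $\E_\mu(L'/U)=e^{-s^2}\E_\mu L'$ and $\E_\mu(L_J/U)^\gamma\le\E_\mu L_J^\gamma$. Subadditivity and Jensen's inequality then give
\begin{equation}\label{eq:split}
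\E_\mu V^\gamma\le\big(e^{-s^2}\E_\mu L'\big)^\gamma+\sum_{|J|>m}\E_\mu L_J^\gamma .
\end{equation}

\smallskip
\noindent\emph{Large traces.}
By Lemma~\ref{lem:key} with $t=\mu$, \eqref{eq:amgm} and the choice of $\gamma$, we have $\E_\mu L_J^\gamma\le e^{-\gamma^2Hx_J}=p^{\gamma^2|J|}$. Since $np^{\gamma^2}=o(m)$, for large $n$ we obtain
\begin{equation}\label{eq:large}
\sum_{|J|>m}\E_\mu L_J^\gamma\le e^{-m}\sum_J\big(ep^{\gamma^2}\big)^{|J|}=e^{-m}\big(1+ep^{\gamma^2}\big)^{dn}\le e^{-m/2}.
\end{equation}

\smallskip
\noindent\emph{Small traces.}
Let $I_1,\dots,I_d$ be independent uniform $n$-subsets of $[N]$, and let $K_i=|I_i\cap[n]|$. Put $\eta=A^2m^{d-1}$ and $b=e^\eta np$. Since $A^2\le2Hn^{-d}$, we have $\eta=O(1/\log n)$, and so $b\le m$ for large $n$. For $0\le y\le\eta$, expanding the product below and using \eqref{eq:contain} gives
\[
\E e^{yK_i}=\E\prod_{j=1}^n\big(1+(e^y-1)\mathbf 1_{\{j\in I_i\}}\big)\le\big(1+(e^y-1)p\big)^n\le e^{yb}.
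\]
Because $\E_\mu\Lambda_S=e^{A^2|S\cap S_0|}$, it follows that
\begin{equation}\label{eq:small}
\E_\mu L'\le\E\exp\Big(A^2\prod_{i=1}^d(K_i\wedge m)\Big)\le\exp(A^2b^d)=\exp\big(e^{d\eta}s^2\big).
\end{equation}
In the second step we integrated out $K_1,\dots,K_d$ in turn, replacing each factor $K_i\wedge m$ by $b$. This is allowed because the other $d-1$ factors are at most $m$ at every stage, so the coefficient of $K_i\wedge m$ is at most $\eta$.

Insert \eqref{eq:large} and \eqref{eq:small} into \eqref{eq:split}. Since $\log(u+\varepsilon)\le\log u+\varepsilon$ for $u\ge1$ and $\varepsilon\ge0$, we get
\[
D\le(e^{d\eta}-1)s^2+\gamma^{-1}e^{-m/2}.
\]
This is $o(s^2)$, because $\eta\to0$ and $s$ is bounded below by a power of $n$.
\end{proof}

\subsection{A lower bound matching the scan test}

Suppose that $N\ge2n$ and $\mu^2\ge2H$. In particular, $\mu^2\ge dn$. Set
\begin{equation}\label{eq:t}
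t=\frac\mu2+\frac H\mu\in(0,\mu],\qquad
\kappa=\frac{(\mu-t)^2}2=\frac{t^2}2-H=\frac{(\mu^2-2H)^2}{8\mu^2}.
\end{equation}

\begin{proposition}\label{prop:scan}
If $N\ge2n$ and $\mu^2\ge2H$, then $\cR\ge\exp\big(-\kappa-\frac32\mu\sqrt{dn}\big)$.
\end{proposition}

\begin{proof}
Take $\gamma=\sqrt{dn}/\mu\le1$. Since $\mu t-\mu^2/2=H$, Lemma~\ref{lem:key} and \eqref{eq:amgm} give $\E_tL_J^\gamma\le e^{\gamma^2\mu^2/2}=e^{dn/2}$ for every $J$. By subadditivity,
\[
1+\E_tL^\gamma\le1+2^{dn}e^{dn/2}\le e^{3dn/2}.
\]
By \eqref{eq:bayes} and \eqref{eq:plant}, $\cR\ge\E_\mu(1\wedge L^{-1})\ge\E_\mu(1+L^\gamma)^{-1/\gamma}$. Also, $\E_t\log(d\P_\mu/d\P_t)=-(\mu-t)^2/2=-\kappa$. Applying Jensen's inequality twice, we conclude that
\[
\log\cR\ge\log\E_t\Big[\frac{d\P_\mu}{d\P_t}\,(1+L^\gamma)^{-1/\gamma}\Big]
\ge-\kappa-\frac1\gamma\log\big(1+\E_tL^\gamma\big)\ge-\kappa-\frac32\mu\sqrt{dn}.\qedhere
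\]
\end{proof}

\begin{remark}[Rectangular blocks]\label{rm:rect}
For side lengths $n_i\le N_i/2$, put $p_i=n_i/N_i$ and
\[
\mu^2=A^2\prod_in_i,\quad s^2=\mu^2\prod_ip_i,\quad H=\sum_in_i\log\frac1{p_i},\quad x_J=\frac1H\sum_i|J_i|\log\frac1{p_i}.
\]
Then $x_J$ is a weighted average of the numbers $|J_i|/n_i\in[0,1]$, so it is at least their product $\rho_J$. The two propositions use \eqref{eq:amgm} only through $\rho_J\le x_J\le1$. Hence Proposition~\ref{prop:scan} holds with $\sum_in_i$ in place of $dn$. Proposition~\ref{prop:sum} holds when the $n_i$ are comparable and $N_i=\lfloor n_i^{1+\alpha_i}\rfloor$ with fixed $\alpha_i>0$. For this, take $m=n_1/\log^2n_1$, use $\max_ip_i$ in \eqref{eq:large}, and use $b_i=e^\eta n_ip_i$ in \eqref{eq:small}.
\end{remark}

\section{Proofs in the above-boundary regime}\label{sec:above}

\subsection{Proof of Theorem~\ref{thm:above}(a)}

By \eqref{eq:dictionary}, we have $1\le\mu^2\le n=o(H)$ and $s^2\sim n^{d\delta}\to\infty$. The upper bound \eqref{eq:sumtest} and Proposition~\ref{prop:sum} give
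\[
2\Phi(-s/2)\ge\cR\ge\Phi(-s/2)\,e^{-o(s^2)}.
\]
Hence $\log\cR\sim-s^2/8\sim-n^{d\delta}/8$. \qed

\subsection{Proof of Theorem~\ref{thm:above}(b) and (c)}

By \eqref{eq:dictionary}, the ratio $\mu^2/(2H)$ tends to $1+\delta$ in (b) and to $\infty$ in (c). So \eqref{eq:t} applies for large $n$. With that choice of $t$, the upper bound \eqref{eq:scantest} and Proposition~\ref{prop:scan} give
\[
e^{-\kappa+dn}\ge\tfrac12e^{H+dn-t^2/2}+\tfrac12e^{-(\mu-t)^2/2}\ge\cR\ge e^{-\kappa-\frac32\mu\sqrt{dn}}.
\]
In both cases $\kappa$ is of order $\mu^2$, and $n=o(\mu^2)$. Therefore $\log\cR\sim-\kappa$. Finally, $\kappa\sim\frac{\delta^2}{4(1+\delta)}H\sim\frac{\delta^2}{4(1+\delta)}\log|\cS|$ in (b), and $\kappa\sim\mu^2/8=n^{d(\alpha+\delta)}/8$ in (c). \qed

\section{Proofs in the below-boundary regime}\label{sec:below}

We prove both parts of Theorem~\ref{thm:below} together. By \eqref{eq:dictionary}, the ratio $\mu^2/(2H)$ tends to $0$ in (a) and to $1+\delta<1$ in (b). In both cases $s\to0$, and $\mu$ is bounded below by a power of $n$. The upper bound \eqref{eq:sumtest} and Proposition~\ref{prop:sum} give
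\[
2\Phi(-s/2)\ge\cR\ge2\Phi(-s/2)-o(s).
\]
Since $1-2\Phi(-s/2)\sim s/\sqrt{2\pi}$, we obtain $1-\cR\sim s/\sqrt{2\pi}$. Substituting the two values of $s$ from \eqref{eq:dictionary} finishes the proof. \qed

\section{Proof in the critical regime}\label{sec:critical}

We prove Theorem~\ref{thm:critical}. Now $n$ is fixed and $\mu=\sqrt{2dn\log N}+z$. Both $H$ and $\log|\cS|$ equal $dn\log N+O(1)$, so
\begin{equation}\label{eq:critical}
\mu-\sqrt{2H}\to z,\qquad \mu^2/2-\log|\cS|=\mu z+O(1).
\end{equation}
Write $q=\Phi(-z)\in(0,1)$.

\medskip
\noindent\emph{Proof of the upper bound.}
Taking $t=\sqrt{2H}$ in \eqref{eq:scantest} gives $\cR\le e^{dn}/t+\Phi(t-\mu)$, which tends to $q$.

\medskip
\noindent\emph{Proof of the lower bound.}
Write $L=L_\emptyset+L_{\rm mid}+L_{\rm full}$, where the three terms collect the traces with $|J|=0$, with $0<|J|<dn$ and with $|J|=dn$.

Let $\gamma=1/(dn)$. If $0<|J|<dn$, then $\gamma\le x_J\le1-\gamma$, and so $\rho_J\le(1-\gamma)x_J$ by \eqref{eq:amgm}. Since $\mu^2/2\sim H\to\infty$, Lemma~\ref{lem:key} gives
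\[
\E_\mu L_J^\gamma\le\exp\Big(\gamma x_J\big[(1-\gamma^2)\mu^2/2-H\big]\Big)\longrightarrow0 .
\]
The number of traces is fixed, so $L_{\rm mid}\to0$ in $\P_\mu$-probability.

Next, $L_{\rm full}=\Lambda_{S_0}/|\cS|$. By \eqref{eq:critical}, its logarithm is normal under $\P_\mu$, with mean $\mu z+O(1)$ and variance $\mu^2$. Hence the event $G=\{L_{\rm full}\le1/\mu\}$ satisfies $\P_\mu(G)\to q$.

The term $L_\emptyset$ involves no entry of $S_0$. It is therefore independent of $G$, and it has the same law under $\P_\mu$ as under $\P_0$.

Now let $f(u)=(1-q)/\big((u\vee1)-q\big)$ for $u\ge0$. This function is positive, bounded, nonincreasing and Lipschitz. The three preceding observations and the inequality $L_\emptyset\le L$ imply that
\begin{equation}\label{eq:stein}
\E_\mu f(L)\ge\E_\mu\big[\mathbf 1_Gf(L_\emptyset)\big]-o(1)=\P_\mu(G)\,\E_0f(L_\emptyset)-o(1)\ge q\,\E_0f(L)-o(1).
\end{equation}
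The function $f$ was chosen so that $1\wedge u=q+(u-q)f(u)$. By \eqref{eq:bayes}, \eqref{eq:plant} and \eqref{eq:stein},
\[
\cR\ge\E_0(1\wedge L)=q+\E_\mu f(L)-q\,\E_0f(L)\ge q-o(1).
\]
This completes the proof. \qed

\end{document}
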